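\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}}
\def\CE{\mathcal{E}}
\def\CD{\mathcal{D}}
\def\CM{\mathcal{M}}
\def\CB{\mathcal{B}}
\def\II{\mathrm{II}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title[Trace-free Ricci Curvature and Compactness]
{\bf Trace-free Ricci Curvature and the Sharp Threshold for Compactness in a Conformal Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Given a conformal class on a closed manifold of dimension $n\geq3$, we find the largest constant $\gamma$ with the following property: for unit volume metrics whose trace-free Ricci tensor $E$ satisfies $\int|E|^{n/2}\leq\lambda<\gamma$ on all balls of a fixed radius, the logarithms of the conformal factors are bounded in $W^{2,n/2}$, up to M\"obius transformations. For the sphere, $\gamma=\frac{n-2}{2}(n(n-1))^{n/4}|\Sp^n|$, and for $n=4$ we compute $\gamma$ for every conformal class. No bound on the scalar curvature is assumed. As applications, we bound the John-Nirenberg radius from below, and we obtain compactness when $E$ is bounded in $L^p$ with $p>\frac n2$, or in $W^{1,2}$ with $n=4$.
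\end{abstract}

\maketitle

\section{Introduction}
A sequence of unit volume metrics in a fixed conformal class can degenerate by collapsing a part of the manifold. A thin neck may pinch off, or the original manifold may shrink to a point while the volume escapes into a bubble. Integral bounds on the curvature prevent this. After the work of Chang and Yang \cite{CY} on isospectral metrics, Gursky \cite{Gursky} proved $C^{0,\alpha}$-compactness when the full curvature tensor is bounded in $L^p$ with $p>\frac n2$. On the sphere, all such statements are understood up to M\"obius transformations.

Let $(M,g)$ be closed and connected, of dimension $n\geq3$, and let $g_k=u_k^{\frac4{n-2}}g$. Developing a method from \cite{LZ}, Li, Wei and Zhou \cite{LWZ} studied the collapsing parts by means of the John-Nirenberg radius
\begin{equation}\label{JN}
\rho(x,u,\epsilon_0)=\sup\Big\{r:\int_{B_r(x)}|\nabla\log u|^n<\epsilon_0^n\Big\}.
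\end{equation}
Their compactness theorem \cite[Theorem 5.5]{LWZ} says that, when $n=4$, fixed volume and a $W^{1,2}$-bound on the sectional curvature give weak convergence of a subsequence of $u_k$ in $W^{3,2}$ to a positive function. Afterwards Dong \cite{Dong} and Dong-Li \cite{DL} showed that an $L^p$-bound on the Ricci curvature, $p>\frac n2$, is enough in Gursky's theorem. At the critical exponent $p=\frac n2$, Aldana-Carron-Tapie \cite{ACT} and Dong-Li-Xu \cite{DLX} proved convergence theorems under smallness assumptions on the scalar curvature, and Chen-Li \cite{CL} studied complete metrics with Ricci curvature in $L^{n/2}$.

Each of these results assumes control of the scalar curvature. We use only
$$
E(g')=\Ric(g')-\frac{R(g')}ng',\qquad \CE(g',\Omega)=\int_\Omega|E(g')|_{g'}^{\frac n2}\,dV_{g'},
$$
and we determine how much of this energy a degeneration costs. There is one constant for each of the two ways to collapse. The first is
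$$
\gamma_n=\frac{n-2}2\big(n(n-1)\big)^{\frac n4}|\Sp^n|.
$$
The second, $\beta(M,[g])$, is the infimum of the energy over conformal metrics on $M$ minus a point with a Euclidean end at that point. Put
$$
\gamma(M,[g])=\begin{cases}\gamma_n&\text{if $(M,g)$ is conformal to $\Sp^n$},\\ \min\{\gamma_n,\beta(M,[g])\}&\text{otherwise}.\end{cases}
$$
This number is positive. Our main result, Theorem \ref{main}, is the following: \emph{if $g'=u^{\frac4{n-2}}g$ has unit volume and
$$
\sup_{x\in M}\CE\big(g',B^{g'}_\delta(x)\big)\leq\lambda<\gamma(M,[g]),
$$
then $\|\log u\|_{W^{2,n/2}}\leq C(M,g,\delta,\lambda)$, and $\gamma(M,[g])$ cannot be replaced by any larger number.} Here $B^{g'}_\delta(x)$ is the geodesic ball of $g'$. We do not assume a bound on the total energy. The borderline value $\lambda=\gamma(M,[g])$ is not treated.

In Section 2 we study the linear equation satisfied by $u^{-\frac2{n-2}}$, which takes the place of the scalar curvature equation. In Section 3 we show that $\beta>0$ except on the sphere, and that in dimension four
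$$
\beta(M,[g])=\frac12\int_M|W|^2dV_g+16\pi^2\big(2-\chi(M)\big)+\frac1{12}\min\{Y(M,[g]),0\}^2,
$$
where $W$ is the Weyl tensor and $Y$ is the Yamabe constant. For example, the threshold is $32\pi^2$ for $\Sp^4$, $16\pi^2$ for $\mathbb{RP}^4$ and $8\pi^2$ for $\mathbb{CP}^2$. In other dimensions we have only the variational definition of $\beta$.

In Section 4 we prove that the least energy of a neck is $\gamma_n$. For $n=4$ this follows from the Gauss-Bonnet-Chern formula, and also from a theorem of Bour and Carron \cite{BC}, whose inequality for $n>4$ involves $\|R\|_{L^{n/2}}$ as well. To remove that term we use, on the level sets of a harmonic function, the sharp Sobolev inequality for submanifolds of Case and Mengesha \cite{CM}. Dimension three needs a separate argument.

In Section 5 we show that a geodesic ball with bounded energy cannot collapse, and in Section 6 we prove the main theorem. In Section 7 we bound the John-Nirenberg radius from below, and we prove compactness when $E$ is bounded in $L^p$ with $p>\frac n2$, or when the energy is bounded and $\nabla E$ is bounded in $L^p$ with $p>\frac n3$. Both ranges are optimal. The first case contains the theorems of Gursky and Dong-Li, and the second contains that of Li-Wei-Zhou.

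\section{The trace-free Ricci equation}
Unless another metric is indicated, balls, norms and integrals refer to $g$. We fix $r_0>0$ smaller than a quarter of the injectivity radius, and we pass to subsequences without changing notation. We write $\CM$ for the Hardy-Littlewood maximal operator, $T^\circ$ for the trace-free part of $T$, and
$$
\|f\|_{t,x,r}=\Big(\frac1{|B_r(x)|}\int_{B_r(x)}|f|^t\Big)^{\frac1t},\qquad m_f(x,r)=\|f\|_{1,x,r}.
$$
If $g'=e^{2w}g=v^{-2}g$, then
\begin{equation}\label{E}
E(g')=E(g)-(n-2)(\nabla^2w-dw\otimes dw)^\circ=\frac{\CD v}v,
\end{equation}
where $\CD v=(n-2)(\nabla^2v)^\circ+E(g)v$ is the almost Einstein operator \cite{BEG,Gover}. It satisfies $\CD_{\varphi^2g}(\varphi v)=\varphi\CD_gv$. Note that $\CE(g',\Omega)=\int_\Omega|E(g')|_g^{n/2}dV_g$.

Let $X$ be $M$ or $\R^n$. We call $(v,F)$ a \emph{solution} on $X$ if $v\geq0$, $v\in W^{2,s}_{loc}$ for all $s<\frac n2$, $F\in L^{n/2}$ is a symmetric $2$-tensor, and $\CD v=Fv$. Its energy is $\int_X|F|^{n/2}$. The kernel of $\CD$ on a Euclidean ball is spanned by $1,y_1,\dots,y_n,|y|^2$. So the solutions on $\R^n$ with $F=0$ are
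$$
v=a+c|y-y_0|^2,\qquad a,c\geq0.
$$
We call them \emph{quadrics}. For a quadric, $m_v(0,t)=a'+c't^2$ with $a',c'\geq0$, and $c'=0$ only if $v$ is constant.

For a vector field $Z$, let $SZ$ be the trace-free symmetric part of $\nabla Z$. Reshetnyak's inequality \cite{Resh} states that
\begin{equation}\label{korn0}
\|Z\|_{W^{1,t}}\leq C(\|SZ\|_{L^t}+\|Z\|_{L^t}),\qquad1<t<\infty,
\end{equation}
on a Euclidean ball of dimension $n\geq3$. Hence it also holds on $M$. Given $s\in(1,\frac n2)$, put $s^*=\frac{ns}{n-s}$ and $q=\frac{ns}{n-2s}$. For a function $U$ and a vector field $Z$, set
$$
N(x,r)=\|U\|_{q,x,r}+r\|Z\|_{s^*,x,r}+r^2\|\nabla Z\|_{s,x,r}.
$$
Then
\begin{equation}\label{korn}
\begin{split}
N(x,r)\leq C\big(&r^2\|(n-2)SZ+E(g)U\|_{s,x,r}\\
&+r\|\nabla U-Z\|_{s^*,x,r}+m_U(x,r/2)\big).
\end{split}
\end{equation}
On $\R^n$ this follows from \eqref{korn0} and the Sobolev and Rellich theorems, since the right side vanishes only if $U$ is a polynomial which is zero on $B_{r/2}(x)$ and $Z=\nabla U$. On $M$ it follows for small $r$ by perturbation.

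\begin{lem}\label{doubling}
Let $(v,F)$ be a solution on $X$ with energy at most $\Lambda$, and define $N$ with $U=v$, $Z=\nabla v$. Then
$$
N(x,2r)\leq C(X,s,\Lambda)\,m_v(x,r),\qquad x\in X,\quad 0<r\leq\operatorname{diam}X.
$$
Moreover, either $v=0$, or $v>0$ almost everywhere.
\end{lem}

\begin{proof}
By a chain of balls, it suffices to consider small $r$ when $X=M$. Choose $r=t_0<\dots<t_l=2r$ with $l\leq C(\Lambda,\epsilon)$, such that each shell $B_{t_{i+1}}(x)\setminus B_{t_i}(x)$ has energy at most $\epsilon$. Apply \eqref{korn} on $B_{t_{i+1}}(x)$, and use H\"older's inequality separately on the shell and on $B_{t_i}(x)$. For small $\epsilon$ we get
$$
\|v\|_{q,x,t_{i+1}}\leq\tfrac12\|v\|_{q,x,t_{i+1}}+C\|v\|_{q,x,t_i}.
$$
Iterating, and using \eqref{korn} once more, we obtain $N(x,2r)\leq CN(x,r)$.

Next, $B_r(x)$ contains a ball $B_{cr}(x')$ with $c=c(\Lambda,\epsilon)$ and energy at most $\epsilon$. There \eqref{korn} gives $N(x',cr)\leq Cm_v(x,r)$. Doubling a bounded number of times about $x'$ proves the estimate.

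If $v\neq0$, the estimate shows that $m_v>0$ on every ball. By H\"older's inequality it also shows that $\{v>0\}$ occupies a definite fraction of every ball. So $\{v=0\}$ has no point of density.
\end{proof}

Let $(v_k,F_k)$ be nonzero solutions on $M$, let $x_k\to x_0$ and $r_k\leq r_0$, and put $m_k=m_{v_k}(x_k,r_k)$. We \emph{rescale at} $(x_k,r_k)$ as follows. If $r_k\to0$, let $X=\R^n$, and let $\tilde v_k,\tilde F_k,h_k$ be the pull-backs of $v_k/m_k$, $F_k$, $r_k^{-2}g$ by $y\mapsto\exp_{x_k}(r_ky)$. If $\inf r_k>0$, let $X=M$, $\tilde v_k=r_kv_k/m_k$, $\tilde F_k=F_k$ and $h_k=g$. In both cases
\begin{equation}\label{scale}
v_k^{-2}g=(r_k/m_k)^2\,\tilde v_k^{-2}h_k.
\end{equation}

\begin{lem}\label{limit}
If the energies are bounded, a subsequence of $(\tilde v_k,\tilde F_k)$ converges to a nonzero solution $(v,F)$ on $X$. The functions converge in $W^{1,1}_{loc}$ and in every $L^t_{loc}$ with $t<\infty$, and the tensors converge weakly in $L^{n/2}_{loc}$.
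\end{lem}

\begin{proof}
By Lemma \ref{doubling}, $\tilde v_k$ is bounded in $W^{2,s}_{loc}$ for every $s<\frac n2$. Rellich's theorem gives the convergence, and so $\tilde F_k\tilde v_k\rightharpoonup Fv$. The normalization of the mean passes to the limit.
\end{proof}

By Fubini's theorem, we may also assume that $\tilde v_k\to v$ uniformly on almost every segment in a coordinate ball.

Given $F$ and $K\geq1$, we say that $(x,r)$ is \emph{$K$-quiet} if $r\leq1/K$ and $r^{2-n}\int_{B_{Kr}(x)}|F|\leq1/K$. If $(x_k,r_k)$ is $K_k$-quiet for $F_k$ and $K_k\to\infty$, then the limit in Lemma \ref{limit} is a quadric.

\begin{lem}\label{quiet}
Let $\CB$ be a family of pairs $(x,2^{-j}r_0)$, $j\geq0$, in which the centers belonging to each radius $r$ are $r$-separated. If $\int_M|F|^{n/2}\leq\Lambda$, then all but $C(K,\Lambda)$ members of $\CB$ are $K$-quiet.
\end{lem}

\begin{proof}
Only boundedly many members have $r>1/K$. The sets where $r^2|F|<a$ and where $r^2|F|>1/a$ contribute at most $CK^na+a^{\frac n2-1}\Lambda$ to $r^{2-n}\int_{B_{Kr}(x)}|F|$. Choose $a$ so that this is less than $\frac1{2K}$. If $r\leq1/K$ and $(x,r)$ is not $K$-quiet, the set
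$$
B_{Kr}(x)\cap\{a\leq r^2|F|\leq1/a\}
$$
then has energy at least $a^{\frac n2-1}/(2K)$. Each point lies in at most $C(K,a)$ of these sets.
\end{proof}

\section{Nonnegative solution with an end}
We say that a nonzero solution has an \emph{end} at $x$ if $m_v(x,r)=O(r)$ as $r\to0$. We say that $v^{-2}g$ has \emph{Euclidean ends} at $x_1,\dots,x_l$ if $v\in C^\infty(M)$ is positive away from these points, and $v=c_i|y|^2+O(|y|^4)$ with $c_i>0$ in normal coordinates at $x_i$. In that case $\CD v/v$ is bounded. The notion is conformally invariant, and we define
$$
\beta(M,[g])=\inf\{\CE(v^{-2}g):v^{-2}g\text{ has exactly one Euclidean end}\}.
$$
We first show that the two kinds of ends cost the same energy.

\begin{lem}\label{approx}
Let $(v,F)$ be a nonzero solution on $M$ with ends at $x_1,\dots,x_l$, and let $\epsilon>0$. Then there is a metric $\hat v^{-2}g$ with Euclidean ends exactly at these points and with energy at most $\int|F|^{n/2}+\epsilon$. Near $x_i$, we can take $\hat v$ to be a constant multiple of any given smooth function $\phi_i=|y|^2+O(|y|^4)$.
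\end{lem}

\begin{proof}
Let $\varphi\geq0$ be smooth, supported in $[0,4)$ and positive on $[0,1]$, with $\int_{\R^n}\varphi(|y|^2)dy=1$. Put
$$
v_r(x)=r^{-n}\int_M\varphi\big(d_g(x,z)^2/r^2\big)v(z)\,dV_g(z).
$$
Then $v_r$ is smooth, $v_r(x)\geq c\,m_v(x,r)>0$, and $v_r\to v$ in $W^{2,s}$ as $r\to0$. If $z=\exp_xy$, the gradient and the Hessian of $d_g(\cdot,z)^2$ at $x$ are $-2y$ and $2g+O(|y|^2)$. Therefore, with $\varphi_r(y)=r^{-n}\varphi(|y|^2/r^2)$,
$$
\nabla^2v_r(x)=\int\partial^2\varphi_r(y)\,v(\exp_xy)\,dy+O(m_v(x,2r)).
$$
Test $\CD v=Fv$ with $\varphi_r$ times a constant trace-free matrix. Since $g_{ij}=\delta_{ij}+O(|y|^2)$, we get $|\CD v_r(x)|\leq C\|(1+|F|)v\|_{1,x,2r}$. Fix $t\in(1,\frac n2)$. H\"older's inequality and Lemma \ref{doubling} give
$$
|\CD v_r|/v_r\leq C\CM\big((1+|F|)^t\big)^{1/t}\in L^{n/2}.
$$
As $v>0$ almost everywhere, dominated convergence shows that $\CD v_r/v_r\to F$ in $L^{n/2}$.

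It remains to restore the ends. Put $\theta(r)=m_v(x_i,2r)/m_v(x_i,r)$. Every limit of rescalings of $v$ at $(x_i,r)$ with $r\to0$ is a quadric. For a quadric, this ratio is strictly increasing or is identically $1$ or $4$. Hence, for small $r$, $\theta(r)\leq\frac32$ implies $\theta(r/2)\leq\frac32$. Iterating would give $m_v(x_i,2^{-j}r)\geq(2/3)^jm_v(x_i,r)$, which is impossible at an end. So all these quadrics are nonconstant.

Along a sequence $r\to0$, the functions $v_r(\exp_{x_i}ry)/m_v(x_i,r)$ thus converge in $C^\infty_{loc}$ to $c_i|y|^2+\ell_i(y)$, where $c_i>0$ and $\ell_i$ is affine. Replace them by $c_ir^{-2}\phi_i(\exp_{x_i}ry)$ on $|y|\leq K$, and interpolate by a cut-off function on $K\leq|y|\leq2K$. As $r\to0$, the energy in $|y|\leq K$ tends to $0$. On the annulus, the limiting tensor is $O(K^{-3})$, so its energy is $O(K^{-n/2})$. We take $K$ large and then $r$ small.
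\end{proof}

The last step of the next proof is a known rigidity argument for almost Einstein structures (cf. \cite{Gover}).

\begin{lem}\label{positive}
If $(M,g)$ is not conformal to $\Sp^n$, then $\beta(M,[g])>0$.
\end{lem}

\begin{proof}
Suppose that $v_k^{-2}g$ has a Euclidean end at $x_k\to x_0$ and energy tending to $0$. Rescale at $(x_k,r_k)$, where $r_k$ maximizes $m_{v_k}(x_k,r)/r$ on $(0,r_0]$. If $r_k\to0$, we get a nonzero quadric with $m_v(0,t)\leq t$ for all $t>0$, which is impossible. So we get a nonzero $v\geq0$ on $M$ with $\CD v=0$ and an end at $x_0$. It is smooth, because $\dv\dv\CD$ is elliptic, and $v(x_0)=0$.

At each zero, $v$ vanishes to finite order by Lemma \ref{doubling}. Its leading Taylor term is a quadric, hence equals $c|y|^2$ with $c>0$. So the zeros are finite in number, and $v^{-2}g$ is a complete Einstein metric. Its scalar curvature
\begin{equation}\label{scalar}
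v^2R(g)+2(n-1)v\Delta v-n(n-1)|\nabla v|^2
\end{equation}
is constant and tends to $0$ at $x_0$, so it is Ricci flat. In the coordinates $y/(c|y|^2)$ it tends to the Euclidean metric at infinity. By the Bishop-Gromov theorem it is isometric to $\R^n$. Then $M$ is simply connected, and the Weyl and Cotton tensors of $g$ vanish by continuity. By Kuiper's theorem $(M,g)$ is conformal to $\Sp^n$.
\end{proof}

\begin{thm}\label{four}
Let $n=4$, $Y=Y(M,[g])$ and $|W|^2=W_{ijkl}W^{ijkl}$. Then
$$
\beta(M,[g])=\frac12\int_M|W|^2+16\pi^2\big(2-\chi(M)\big)+\frac1{12}\min\{Y,0\}^2.
$$
\end{thm}

\begin{proof}
Let $g'=v^{-2}g$ have one Euclidean end at $x_0$, with $v=|y|^2+O(|y|^4)$, and let $g_\tau=(v+\tau)^{-2}g$. As $\tau\to0$, the tensors $E(g_\tau)$ converge boundedly to $E(g')$. By \eqref{scalar},
$$
(v+\tau)^{-2}R(g_\tau)=48\tau(v+\tau)^{-2}+O(1).
$$
Hence $\int R(g_\tau)^2dV_{g_\tau}\to384\pi^2+\int f^2$, where $f=v^{-2}R(g')$. The Gauss-Bonnet-Chern formula $32\pi^2\chi=\int(|W|^2-2|E|^2+\frac16R^2)$, applied to $g_\tau$, gives in the limit
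$$
\CE(g')=\frac12\int|W|^2+16\pi^2(2-\chi(M))+\frac1{12}\int f^2.
$$
The function $u=1/v$ solves $-6\Delta u+R(g)u=fu$. For $\varphi\in C_c^\infty(M\setminus\{x_0\})$ we therefore have
$$
\int\big(6|\nabla\varphi|^2+(R(g)-f)\varphi^2\big)=6\int u^2|\nabla(\varphi/u)|^2\geq0.
$$
Such functions are dense in $W^{1,2}(M)$, so $\|f\|_{L^2}\geq-Y$.

Conversely, let $g$ be a unit volume Yamabe metric. Put $c=Y$ if $Y>0$, and let $c>0$ be small otherwise. A multiple $u$ of the Green function of $-6\Delta+c$ has $f=Y-c$. It satisfies $u=|y|^{-2}+O(|y|^{-1})$, with the corresponding estimates for two derivatives. Cutting off the error term at radius $r$ produces a Euclidean end and changes $f$ by $O(r)$ in $L^2$. Thus $\inf\|f\|_{L^2}=\max\{-Y,0\}$.
\end{proof}

\section{The least energy of a neck}
In this section $d=n-1$. We denote the second fundamental form of a hypersurface by $\II$ and its trace by $H$.

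The following is the hypersurface case of the sharp $L^2$ Michael-Simon inequality of Case and Mengesha \cite{CM}; see also \cite{XZ} for minimal immersions. For completeness we include a short proof by the Alexandrov-Bakelman-Pucci method (cf. \cite{Brendle}).

\begin{lem}\label{sobolev}
Let $d\geq3$, and let $\Sigma$ be a closed hypersurface in a domain of $\R^{d+1}$ carrying a metric conformal to the Euclidean one. Then
$$
\int_\Sigma\Big(\frac{4(d-1)}{d-2}|\nabla f|^2+(R_\Sigma+|\II^\circ|^2)f^2\Big)\geq d(d-1)|\Sp^d|^{\frac2d}\Big(\int_\Sigma|f|^{\frac{2d}{d-2}}\Big)^{\frac{d-2}d}.
$$
\end{lem}

\begin{proof}
We may assume that $\Sigma$ is connected and, by conformal invariance, that the ambient metric is Euclidean. Then the potential is $\frac{d-1}dH^2\not\equiv0$, so the best constant is positive. Suppose that it is smaller than $d(d-1)|\Sp^d|^{2/d}$. Aubin's theorem \cite{Aubin} says that it is then attained by a smooth $f>0$. Scale $f$ so that the right side of its Euler-Lagrange equation is $d(d-1)f^{\frac{d+2}{d-2}}$. With $\varphi=f^{-\frac2{d-2}}$, $b=\varphi H/d$ and $c=\sqrt{1+|\nabla\varphi|^2}$, we get
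$$
\frac2d\varphi\Delta\varphi=c^2-b^2,\qquad\int_\Sigma\varphi^{-d}<|\Sp^d|.
$$

Let $\nu$ be a unit normal, with $\II=\nabla\nu$. Given $\xi\in\R^{d+1}$, at a minimum point $x$ of $\varphi(x)-\langle\xi,x\rangle$ we have $\xi=\nabla\varphi+y\nu$ for some $y\in\R$, and $\nabla^2\varphi+y\II\geq0$. There the Jacobian of the map $(x,y)\mapsto\nabla\varphi+y\nu$ is
$$
\det(\nabla^2\varphi+y\II)\leq\Big(\frac{\Delta\varphi+yH}d\Big)^d=(2\varphi)^{-d}(c^2-b^2+2by)_+^d.
$$
The area formula gives
\begin{equation}\label{abp}
\int_{\R^{d+1}}\frac{d\xi}{(1+|\xi|^2)^{d+\frac12}}\leq\int_\Sigma\frac{J(b,c)}{(2\varphi)^d},\qquad J(b,c)=\int_\R\frac{(c^2-b^2+2by)_+^d}{(c^2+y^2)^{d+\frac12}}\,dy.
\end{equation}
Substitute $b=c\tan\alpha$ and $y=c\tan(\theta+\alpha)$. Then
$$
J=\frac1{\cos^{2d}\alpha}\int_{|\theta|<\frac\pi2-|\alpha|}(\cos^2\alpha-\sin^2\theta)^{d-1}\cos(\theta-\alpha)\,d\theta=\int_{-1}^1(1-z^2)^{d-1}dz,
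$$
where we dropped the odd part and put $\sin\theta=z\cos\alpha$. So $J$ does not depend on $b$ and $c$. In polar coordinates the left side of \eqref{abp} equals $2^{-d}|\Sp^d|J(1,1)$. Hence $\int_\Sigma\varphi^{-d}\geq|\Sp^d|$, a contradiction.
\end{proof}

Let $g_c=dt^2+g_{\Sp^{n-1}}$ be the metric of the cylinder. In the next two lemmas $g'=e^{2w}g_c$ is smooth, $w-|t|$ is constant near each of $t=\pm\infty$, and $E=E(g')$. Both proofs finish with Young's inequality in the form
\begin{equation}\label{young}
\sqrt{n(n-1)}\,|E|\tau-(n-1)(n-2)\tau^{\frac n{n-2}}\leq2(n-1)\Big(\frac{|E|}{\sqrt{n(n-1)}}\Big)^{\frac n2},\qquad\tau\geq0.
\end{equation}
The integral of the right side is at least $(n-1)(n-2)|\Sp^n|$ exactly when $\CE(g')\geq\gamma_n$.

\begin{lem}\label{neck4}
If $n\geq4$, then $\CE(g')\geq\gamma_n$.
\end{lem}

\begin{proof}
In this proof everything refers to $g'$, whose two ends are exteriors of Euclidean balls. Let $h$ be a harmonic function which tends to $0$ at one end and to a constant $h_0>0$ at the other. In the ends, $|\nabla^jh|=O(|x|^{2-n-j})$ for $j=1,2$. Put
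$$
\phi=|\nabla h|,\qquad\nu=\frac{\nabla h}\phi,\qquad a=\frac{d+1}d,\qquad b=\frac{d+1}{d-1},
$$
and let $\nabla^T$ be the gradient along the compact level sets $\Sigma_\sigma=\{h=\sigma\}$, $0<\sigma<h_0$. For $\phi_\epsilon=(\phi^2+\epsilon^2)^{1/2}$, Bochner's formula reads
$$
\frac1a\Delta\phi_\epsilon^a=\phi_\epsilon^{a-2}\Big(|\nabla^2h|^2-(2-a)\phi_\epsilon^{-2}|\nabla^2h(\nabla h)|^2+\Ric(\nabla h,\nabla h)\Big).
$$
The first two terms have nonnegative sum, and $\Ric$ has compact support. We integrate and apply Fatou's lemma. On $\{\phi>0\}$ we have $\partial_\nu\phi=-H\phi$ and $|\nabla^2h|^2=\phi^2(|\II|^2+H^2)+2|\nabla^T\phi|^2$. With all integrals taken over this set, we obtain
$$
-\int\phi^a\Ric(\nu,\nu)\geq\int\phi^a\Big(|\II^\circ|^2+\frac2dH^2+a|\nabla^T\log\phi|^2\Big).
$$
The Gauss equation can be written as
$$
-nE(\nu,\nu)=R_\Sigma+|\II^\circ|^2-\frac{d-1}dH^2-(d-1)\Ric(\nu,\nu).
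$$
Since $n|E(\nu,\nu)|\leq\sqrt{n(n-1)}|E|$, the quantity $I=\sqrt{n(n-1)}\int\phi^a|E|$ satisfies, by the coarea formula,
\begin{equation}\label{slices}
I\geq\int_0^{h_0}\!\!\int_{\Sigma_\sigma}\phi^{\frac1d}\Big(R_\Sigma+d|\II^\circ|^2+(d-1)a|\nabla^T\log\phi|^2+\frac{d-1}dH^2\Big)d\sigma.
\end{equation}

For regular values $\sigma$, define $r(\sigma)$ and $B(\sigma)$ by
$$
|\Sp^d|\,r^d=\int_{\Sigma_\sigma}\phi^b,\qquad B=\int_{\Sigma_\sigma}\phi^{ab-1}.
$$
The first integral is the flux of the $C^1$ field $\phi^{b-1}\nabla h$. Its divergence $-\frac2{d-1}\phi^bH$ is integrable and is zero at critical points, and its flux through large spheres in the ends tends to $0$. So $r^d$ extends to an absolutely continuous function on $[0,h_0]$ which vanishes at both endpoints. We scale $h$ so that $\max r=1$.

Since $ab-1=\frac1d+\frac{2b}d$ and $2(b-1)=\frac1d+(ab-1)$, H\"older's inequality gives
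$$
B\leq|\Sp^d|^{\frac2d}r^2\Big(\int_{\Sigma_\sigma}\phi^{\frac1{d-2}}\Big)^{\frac{d-2}d},\qquad
\Big(\frac{d(d-1)}2|\Sp^d|r^{d-1}r'\Big)^2\leq B\int_{\Sigma_\sigma}\phi^{\frac1d}H^2.
$$
Apply Lemma \ref{sobolev} to $f=\phi^{\frac1{2d}}$. The gradient term in \eqref{slices} is large enough for this, because $a\geq\frac1{d^2(d-2)}$. We get
\begin{align*}
\frac I{d(d-1)}-\int\phi^{ab}
&\geq\int_0^{h_0}\Big(B\,\frac{1-r^2}{r^2}+\frac{(d-1)^2|\Sp^d|^2r^{2d-2}r'^2}{4B}\Big)d\sigma\\
&\geq(d-1)|\Sp^d|\int_0^{h_0}r^{d-2}\sqrt{1-r^2}\,|r'|\,d\sigma\\
&\geq2(d-1)|\Sp^d|\int_0^1r^{d-2}\sqrt{1-r^2}\,dr=|\Sp^n|.
\end{align*}
The lemma follows from \eqref{young} with $\tau=\phi^a$.
\end{proof}

\begin{lem}\label{neck3}
If $n=3$, then $\CE(g')\geq\gamma_3$.
\end{lem}

\begin{proof}
Now everything refers to $g_c$. With $e=\partial_t$ and $\xi=\nabla w$, \eqref{E} becomes
\begin{equation}\label{cyl}
E=-(\nabla^2w+Q(\xi))^\circ,\qquad Q(\xi)=e\otimes e-\xi\otimes\xi.
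\end{equation}
We will bound $|E|^{3/2}$ from below by the divergence of a vector field $V(\xi)$.

Regard $e$ as the first basis vector of $\R^3$, and use prolate spheroidal coordinates $\xi=(Cc,Ss\cos\psi,Ss\sin\psi)$, where
$$
C=\cosh\mu,\quad S=\sinh\mu,\quad c=\cos\theta,\quad s=\sin\theta,\qquad\mu\geq0,\quad0\leq\theta\leq\pi.
$$
The Euclidean metric is $D^2(d\mu^2+d\theta^2)+S^2s^2d\psi^2$, with $D^2=S^2+s^2$. In the associated orthonormal frame,
$$
e=D^{-1}(Sc,-Cs,0),\qquad\xi=D^{-1}(CS,-cs,0),\qquad Q=\operatorname{diag}(-S^2,s^2,0).
$$
Define
$$
V(\xi)=2\Big(\int_\theta^\pi\sin^2\alpha\,d\alpha\Big)e-\frac{Ss^3}{D^2}\,\partial_\mu.
$$
This field is continuous on $\R^3$ and smooth off the axis $\R e$, and $V(e)=\pi e$, $V(-e)=0$. Let $T$ be the symmetric part of its derivative, and put $x=s^2/D^2\in[0,1]$. The nonzero entries of $T$ are
\begin{gather*}
T_{\mu\mu}=-Csx^2,\qquad T_{\theta\theta}=Csx(1+x),\qquad T_{\psi\psi}=-Csx,\\
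T_{\mu\theta}=T_{\theta\mu}=-\tfrac12Scx(5-2x).
\end{gather*}
Using $S^2x=s^2(1-x)$ and $C^2x^2=c^2x^2+s^2x$, we find $\operatorname{tr}T=0$, $\langle T,Q\rangle=2Cs^3x$ and
$$
|T|^2=s^2\Big(\tfrac12c^2x(25-41x+28x^2)+2s^2x(1+x+x^2)\Big).
$$
We have $x^{1/3}(25-41x+28x^2)\leq12$ on $[0,1]$. Indeed, for $x\geq\frac12$ the quadratic is at most $12$. For $x\leq\frac12$ it is at most $25-27x$, and the maximum of $x^{1/3}(25-27x)$ is $\frac{75}4(\frac{25}{108})^{1/3}<12$. By concavity of the cube root,
$$
|T|^2\leq6s^2(c^2x^{2/3}+s^2x^{1/3})\leq6s^2(Cx)^{2/3}.
$$
Thus $T$ is bounded, and $\langle T,Q\rangle\geq2\tau^3$ with $\tau=|T|/\sqrt6$. By \eqref{young}, every symmetric matrix $A$ satisfies
\begin{equation}\label{calib}
\langle T(\xi),A\rangle\leq4\big(|(A+Q(\xi))^\circ|/\sqrt6\big)^{3/2}.
\end{equation}

Since the axis has codimension two and $V$ is locally bounded, $T$ is also the symmetric derivative of $V$ in the sense of distributions. Hence a radial mollification $V_\epsilon$ satisfies \eqref{calib} with an error $O(\epsilon)$, uniformly in $A$ and locally uniformly in $\xi$. It commutes with the orthogonal maps fixing $e$. So it defines a map of the tangent bundle of the cylinder which commutes with parallel transport, and $\dv V_\epsilon(\nabla w)=\langle T_\epsilon(\nabla w),\nabla^2w\rangle$. Integrate over $|t|\leq t_0$, where $\nabla w=\pm e$ at $t=\pm t_0$, and let $\epsilon\to0$. By \eqref{cyl} and \eqref{calib},
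$$
2|\Sp^3|=4\pi^2\leq4\int\big(|E|/\sqrt6\big)^{3/2}.\qedhere
$$
\end{proof}

\begin{thm}\label{neck}
Let $n\geq3$. A nonzero solution on $\R^n$ with $m_v(0,r)\leq Cr$ for all $r>0$ has energy at least $\gamma_n$. In particular $\CE(e^{2w}g_c)\geq\gamma_n$ for every smooth $w$ which is bounded below. Equality holds for
\begin{equation}\label{extremal}
e^{2w}=\cosh^{n-2}\Big(\frac{2t}{n-2}\Big).
\end{equation}
\end{thm}

\begin{proof}
Suppose that a solution with finite energy on a punctured ball has $L^q$-means $O(r)$ on the annuli of radius $r$, for every $q<\infty$. By \eqref{korn}, the $L^s$-means of its gradient and its Hessian there are $O(1)$ and $O(1/r)$. So it extends as a solution across the puncture.

By Lemma \ref{doubling}, this applies at infinity to $2v/(1+|y|^2)$, which is therefore a solution on $\Sp^n$ with ends at both poles. Apply Lemma \ref{approx} with $\phi_i=2-2\cos d_g(x_i,\cdot)$. The resulting metrics are those of Lemmas \ref{neck4} and \ref{neck3}, which proves the first assertion. For the second, we may assume that the energy is finite. We put $t=\log|y|$ and extend $v=|y|e^{-w}$ across $0$.

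When $w=w(t)$, we have $|E|_{g_c}=(n-2)\sqrt{\frac{n-1}n}\,|w''+1-w'^2|$. For \eqref{extremal} this equals $\sqrt{n(n-1)}\cosh^{-2}(\frac{2t}{n-2})$. Since $|\Sp^{n-1}|\int_\R\cosh^{-n}t\,dt=|\Sp^n|$, the energy is $\gamma_n$.
\end{proof}

\section{A geodesic ball with bounded $\|E\|_{L^{n/2}}$}
To work on balls of $g'$, we need a version of Lemma \ref{limit} with a cut-off function whose gradient is controlled only in $g'$.

\begin{lem}\label{cutoff}
Let $g_k=v_k^{-2}g$ be smooth metrics on $M$, and let $\eta_k:M\to[0,1]$ be Lipschitz functions with
$$
v_k|\nabla\eta_k|\leq1,\qquad\|\nabla\eta_k\|_{L^n}\leq1,\qquad\CE(g_k,\{\eta_k>0\})\leq\Lambda.
$$
Put $U_k=\eta_k^2v_k$ and $F_k=E(g_k)\mathbf 1_{\{\eta_k>0\}}$. Rescale $(U_k,F_k)$ at $(x_k,r_k)$, using any constants $m_k\geq m_{U_k}(x_k,r_k)$ with $m_k/r_k\to\infty$. Then a subsequence converges as in Lemma \ref{limit} to a solution, which may be zero.
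\end{lem}

\begin{proof}
We omit $k$, and put $Z=\eta^2\nabla v$, $G=\eta|\nabla\eta||\nabla v|$ and $P=\eta^2|\nabla v|^2/v$. Then
\begin{equation}\label{system}
|\nabla U-Z|\leq2,\qquad|(n-2)SZ+E(g)U-FU|\leq CG,
\end{equation}
and $G\leq\epsilon P+\epsilon^{-1}|\nabla\eta|$ for every $\epsilon>0$. For a Lipschitz function $\psi\geq0$, integrating the divergence of $\psi^{2s}v^{1-s}|\nabla v|^{2s-2}\nabla v$ gives the Lions-Villani type inequality (cf. \cite{LV})
$$
\big\|\psi^2|\nabla v|^2/v\big\|_{L^s}\leq C\|\psi^2\nabla^2v\|_{L^s}+C\big\|v|\nabla\psi|^2\big\|_{L^s}.
$$
Take $\psi=\eta\zeta$, where $\zeta$ is a cut-off function for $B_r(x)\subset B_{2r}(x)$. We have
$$
\eta^2|\nabla^2v|\leq|\nabla Z|+2G,\qquad v|\nabla\psi|^2\leq2|\nabla\eta|+Cr^{-2}U,\qquad\|\nabla\eta\|_{s,x,2r}\leq C/r.
$$
After absorbing the term $\zeta^2G$, we get $r^2\|P\|_{s,x,r}\leq C(N(x,2r)+r)$. Hence, for every $\epsilon>0$,
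\begin{equation}\label{G}
r^2\|G\|_{s,x,r}\leq\epsilon N(x,2r)+C_\epsilon r.
\end{equation}
The argument with shells in Lemma \ref{doubling} now gives, for $r$ at most a fixed $r_1$,
\begin{equation}\label{three}
N(x,2r)\leq C_1N(x,r)+\epsilon N(x,4r)+C_\epsilon r,
\end{equation}
where $C_1$ does not depend on $\epsilon$.

We remove the middle term by descending from the scale $r_1$. Let $N_*=1+\sup_xN(x,r_1)$, so that $N(x,4r_1)\leq CN_*$ for all $x$. If $1+N(x',r_1)\geq cN_*$ and $d_g(x,x')\leq r_1$, then \eqref{three} with small $\epsilon$ gives $1+N(x,r_1)\geq c'N_*$. By a chain of balls,
$$
N(x,2r_1)\leq C_2(N(x,r_1)+r_1)\qquad\text{for all }x.
$$
Put $C_3=2C_1+C_2+6$, $\epsilon=1/(2C_3)$ and $N'=N+(1+C_\epsilon)r$. By induction over $r=2^{-j}r_1$, \eqref{three} yields $N'(x,2r)\leq C_3N'(x,r)$. The same then holds for all $r\leq r_1$ with a larger constant.

So the term $\epsilon N(x,2r)$ in \eqref{G} can be absorbed in \eqref{korn}, and the second step of Lemma \ref{doubling} gives
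$$
N(x,2r)\leq C(m_U(x,r)+r).
$$
The rescaled $U_k$ and $Z_k$ are thus bounded in $W^{1,s^*}_{loc}$ and $W^{1,s}_{loc}$, for every $s<\frac n2$. Since $r_k/m_k\to0$, \eqref{G} shows that the rescaled right sides of \eqref{system} tend to $0$ in $L^s_{loc}$. The conclusion follows.
\end{proof}

\begin{thm}\label{noncollapse}
For every $\Lambda$ there is $c=c(M,g,\Lambda)>0$ with the following property. If $g'\in[g]$, $\Omega=B^{g'}_\delta(x)\neq M$ and $\CE(g',\Omega)\leq\Lambda$, then $\vol(\Omega,g')\geq c\delta^n$.
\end{thm}

\begin{proof}
We may assume $\delta=1$. Suppose that $\vol(\Omega,g')=\theta^n$ is small. Write $g'=v^{-2}g$, and put $\eta=(1-d_{g'}(x,\cdot))_+$, $U=\eta^2v$ and $F=E(g')\mathbf 1_\Omega$. Then $\|\nabla\eta\|_{L^n}\leq\theta$.

For $z\in M$, let $\mu_j$ be a median of $\eta$ on $B_{t_j}(z)$, where $t_j=2^{-j}r_0$. By the Poincar\'e inequality, $|\mu_j-\mu_{j+1}|\leq C\theta$, and $\mu_0$ varies by at most $C\theta$ with $z$. Also $\mu_j\to\eta(z)$. Taking for $z$ either $x$ or a point outside $\Omega$, we find a finite interval $J$ of integers with
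\begin{equation}\label{variation}
\mu_j\geq\frac18\quad\text{for }j\in J,\qquad\sum_{j\in J}|\mu_j-\mu_{j+1}|\geq\frac18.
\end{equation}
Put $b_j=m_U(z,t_j)/t_j$. For $j\in J$, Jensen's inequality on $B_{t_j}(z)\cap\{\eta\geq\frac18\}$ gives $1/b_j\leq C\theta$.

We claim that there is $K=K(M,g,\Lambda)$ such that, if $(z,t_j)$ is $K$-quiet and $b_j\geq K$, then
\begin{equation}\label{good}
b_{j-1}+b_{j+1}\geq\frac94b_j,\qquad|\mu_j-\mu_{j+1}|\leq\frac K{b_j}.
\end{equation}
Otherwise take counterexamples with $K\to\infty$. By Lemma \ref{cutoff}, the rescaled functions $\tilde U$ converge to a nonzero quadric. Then $(b_{j-1}+b_{j+1})/b_j\to\frac52$, so the second inequality must fail. On almost every segment $[y,y']$, the quadric is positive and the convergence is uniform. In the rescaled metric $|\nabla\eta|\leq1/(b_j\tilde U)$, so $b_j|\eta(y)-\eta(y')|$ stays bounded for almost every pair $(y,y')$. But by the definition of a median, $|\eta(y)-\eta(y')|\geq|\mu_j-\mu_{j+1}|>K/b_j$ on at least a quarter of $B_1\times B_{1/2}$. This contradiction proves the claim.

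By Lemma \ref{quiet}, if $\theta$ is small, \eqref{good} holds for all $j\in J$ with at most $C(\Lambda)$ exceptions. Consider an interval in $J$ without exceptions. There $b_j\geq b_{j\mp1}$ implies $b_{j\pm1}\geq\frac54b_j$. So $b_j$ grows geometrically away from its minimum, and $\sum1/b_j\leq C\theta$ on the interval. Each exceptional index contributes at most $C\theta$ to the sum in \eqref{variation}. Hence $\frac18\leq C(M,g,\Lambda)\theta$.
\end{proof}

\section{Conformal metrics with local energy below $\gamma$}
Let $\CB$ consist of the pairs $(x,2^{-j}r_0)$, $j\geq0$, where $x$ runs through a maximal $2^{-j}r_0$-separated set. Given $v>0$ and $\kappa>0$, we call $(x,r)\in\CB$ \emph{$\kappa$-rough} if
$$
\|v/m_v(x,2r)-1\|_{1,x,2r}>\kappa^2.
$$
We first show that it is enough to count the rough balls. The proof is a pointwise interpolation in the manner of Hedberg \cite{Hedberg}.

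\begin{lem}\label{rough}
There is $\kappa=\kappa(M,g)>0$ with the following property. If $g'=e^{2w}g=v^{-2}g$ has unit volume, energy at most $\Lambda$, and at most $l$ balls which are $\kappa$-rough, then $\|w\|_{W^{2,n/2}}\leq C(M,g,\Lambda,l)$.
\end{lem}

\begin{proof}
Suppose $|\nabla w(x)|\geq\kappa/r_0$. Choose $(x',r)\in\CB$ with $\kappa\leq r|\nabla w(x)|<2\kappa$ and $d_g(x,x')\leq r$. The points $x$ for which $(x',r)$ is rough contribute at most $Cl$ to $\int|\nabla w|^n$.

If $(x',r)$ is not rough and $\kappa$ is small, then $w$ is within $C\kappa^2$ of a constant on half of $B_r(x)$. By Taylor's formula, the mean of $|w(\exp_xy)-w(x)-dw_x(y)|$ over $|y|<r$ is at most $Cr^2\CM(|\nabla^2w|)(x)$. An affine function $\ell$ has mean absolute value at least $cr|\nabla\ell|$ on any half of this ball. Therefore $\kappa\leq C\kappa^2+Cr^2\CM(|\nabla^2w|)(x)$. For all small $\kappa$ this gives
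\begin{equation}\label{hedberg}
|\nabla w(x)|^2\leq C\kappa\,\CM(|\nabla^2w|)(x).
\end{equation}
By \eqref{E}, \eqref{korn0} and the maximal theorem,
$$
\|\nabla^2w\|_{L^{n/2}}\leq C\big(1+\Lambda^{\frac2n}+\|\nabla w\|_{L^n}^2\big)\leq C\big(1+\Lambda^{\frac2n}+l^{\frac2n}+\kappa\|\nabla^2w\|_{L^{n/2}}\big),
$$
where $C=C(M,g)$. We choose $C\kappa<\frac12$. Finally, Trudinger's inequality and $\int e^{nw}=1$ bound the mean value of $w$.
\end{proof}

When $(M,g)$ is conformal to $\Sp^n$, we take $g$ round, and write $\sigma^*(v^{-2}g)=(v^\sigma)^{-2}g$ for a M\"obius transformation $\sigma$. We call $v^{-2}g$ \emph{normalized} if it has unit volume and, in the case of the sphere,
\begin{equation}\label{normal}
\int v<2\inf_\sigma\int v^\sigma.
\end{equation}
The infimum is positive by Jensen's inequality, so \eqref{normal} can always be arranged by a M\"obius transformation.

In the next proof we rescale at the thinnest part of a neck, an idea taken from \cite{LWZ}.

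\begin{lem}\label{collapse}
Let $g_k=e^{2w_k}g=v_k^{-2}g$ be normalized metrics with bounded energy and $\|w_k\|_{W^{2,n/2}}\to\infty$. Then, along a subsequence, there are $(x_k,s_k)$ such that
$$
L_k=s_k/m_{v_k}(x_k,s_k)\to0,
$$
and the rescalings at $(x_k,s_k)$ converge to a solution $(v,F)$ which has an end and has energy at least $\gamma(M,[g])$.
\end{lem}

\begin{proof}
By Lemma \ref{rough}, the number of rough balls tends to infinity. By Lemma \ref{quiet}, we can choose rough balls $(x_k,r_k)$ which are $K_k$-quiet, with $K_k\to\infty$. The rescalings there converge to a quadric, which is nonconstant because the balls are rough.

Put $L_k(r)=r/m_{v_k}(x_k,r)$. By Jensen's inequality, $L_k(r)^n\leq C\vol(B_r(x_k),g_k)\leq C$. For each fixed $t$,
$$
\frac{L_k(tr_k)}{L_k(r_k)}\to\frac t{a'+c't^2},\qquad c'>0.
$$
Let $s_k$ minimize $L_k(r)$ on $[r_k,r_0]$. Since $t$ can be large, $L_k/L_k(r_k)\to0$. Thus $L_k\to0$, and $s_k/r_k\to\infty$ by Lemma \ref{doubling}. Let $(v,F)$ be the limit of the rescalings at $(x_k,s_k)$.

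Case 1: $s_k\to0$. By the choice of $s_k$, we have $m_v(0,t)\leq t$ for all $t>0$. By Theorem \ref{neck}, the energy is at least $\gamma_n$.

Case 2: $\inf s_k>0$. Now $v$ is defined on $M$, and $m_v(x_0,t)\leq t$ for $t\leq r_0$. By Lemma \ref{approx}, the energy is at least $\beta(M,[g])$.

It remains to exclude Case 2 on the sphere. Let $\sigma$ be the M\"obius dilation which takes the hemisphere centered at $x_k$ onto $B_{r_k}(x_k)$. On this hemisphere $|d\sigma|$ is comparable to $r_k$. Lemma \ref{doubling}, applied to $v_k^\sigma$, gives $\int v_k^\sigma\leq C/L_k(r_k)$. In Case 2, \eqref{normal} would then give $1/L_k\leq C\int v_k\leq C/L_k(r_k)$, which contradicts $L_k/L_k(r_k)\to0$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $(M,g)$ be a closed connected manifold of dimension $n\geq3$. Then $\gamma(M,[g])>0$, and the following hold.

1) If $\lambda<\gamma(M,[g])$ and $\delta>0$, then every smooth normalized metric $g'=u^{\frac4{n-2}}g$ with
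\begin{equation}\label{local}
\sup_{x\in M}\int_{B^{g'}_\delta(x)}|E(g')|_{g'}^{\frac n2}\,dV_{g'}\leq\lambda
\end{equation}
satisfies $\|\log u\|_{W^{2,n/2}(M,g)}\leq C(M,g,\delta,\lambda)$.

2) If $\lambda>\gamma(M,[g])$, then for some $\delta>0$ there are smooth normalized metrics satisfying \eqref{local} for which $\log u$ is unbounded in $W^{1,n}(M,g)$.
\end{thm}

\begin{proof}
Positivity follows from Lemma \ref{positive}.

1) We first bound the total energy. We may assume that no $\delta$-ball of $g'$ is all of $M$. By Theorem \ref{noncollapse}, a maximal $\delta$-separated subset of $(M,g')$ has at most $C\delta^{-n}$ points. Hence $\CE(g',M)\leq C\lambda\delta^{-n}$.

Suppose that the estimate fails along a sequence $g_k$, and take $(v,F)$ from Lemma \ref{collapse}. We show that its energy comes from a single $\delta$-ball. In a coordinate ball, on almost every line, $v$ is continuous and almost everywhere positive, and $\tilde v_k\to v$ uniformly. By Fubini's theorem, there are a point $y_0$ and a set $A$ of positive measure such that
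$$
\liminf_{k\to\infty}\min_{[y_0,y]}\tilde v_k>0\qquad\text{for all }y\in A.
$$
We identify points of $X$ with their images in $M$. By \eqref{scale} and $L_k\to0$, the functions $\eta_k=\min\{1,d_{g_k}(y_0,\cdot)\}$ tend to $0$ on $A$. They satisfy the hypotheses of Lemma \ref{cutoff}, so $\eta_k^2\tilde v_k$ converges to a solution. This solution vanishes on $A$, hence is zero by Lemma \ref{doubling}. Since $v>0$ almost everywhere, $\eta_k\to0$ locally in measure on $X$. Therefore the restriction of $\tilde F_k$ to $B^{g_k}_\delta(y_0)$ still converges weakly to $F$, and
$$
\lambda\geq\liminf_{k\to\infty}\CE\big(g_k,B^{g_k}_\delta(y_0)\big)\geq\int_X|F|^{\frac n2}\geq\gamma(M,[g]).
$$
This is a contradiction.

2) By Trudinger's inequality, a $W^{1,n}$-bound for $\log u$ makes the volume densities uniformly integrable. So it suffices to find examples whose volume concentrates.

Suppose that $M$ is not conformal to the sphere and $\lambda>\beta(M,[g])$. Take $v^{-2}g$ with one Euclidean end and energy less than $\lambda$. As $\tau\to0$, the energy of $(v+\tau)^{-2}g$ converges to that of $v^{-2}g$, by dominated convergence. After scaling to unit volume, the volume measures converge to a Dirac mass.

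Now let $M$ be arbitrary and $\lambda>\gamma_n$. Modify \eqref{extremal} so that $w'=\pm1$ for large $\pm t$. After scaling, we get a smooth radial function $U$ on $\R^n$, positive away from $0$, equal to $c|y|^2$ near $0$ and to $1$ for $|y|\geq\frac12$, such that $U^{-2}g_{\R^n}$ has energy $\lambda'<\lambda$. In normal coordinates at a point $x_0$, put
$$
v=U(y/r)+\tau,
$$
and extend it by $1+\tau$. We choose $\tau=\tau(r)$ so that $B_r(x_0)$ has volume $1$ in $g'=v^{-2}g$. Then $\tau\leq Cr$. Since $|y|^2|\partial^2U|+|y||\partial U|\leq CU$, we have
$$
|E(g')|\leq r^{-2}|E(U^{-2}g_{\R^n})|(y/r)+C.
$$
So the energy in $B_r(x_0)$ is at most $\lambda'+o(1)$ as $r\to0$. Outside this ball $g'=(1+\tau)^{-2}g$. After scaling to unit volume, \eqref{local} therefore holds for a fixed small $\delta$ and all small $r$. The volume measures converge to a multiple of the sum of $dV_g$ and a Dirac mass at $x_0$. On the sphere, M\"obius transformations cannot remove the concentration: a convergent sequence of them preserves the atom, and a divergent one concentrates the part $dV_g$.
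\end{proof}

\section{John-Nirenberg radius and metrics with $\|E\|_{W^{1,p}}<\Lambda$}
We now turn to hypotheses under which a collapsing part carries no energy at all.

\begin{thm}\label{sub}
Let $g_k=u_k^{\frac4{n-2}}g$ be smooth normalized metrics on $M$.

1) Suppose that $\CE(g_k,\Omega)\to0$ as $\vol(\Omega,g_k)\to0$, uniformly in $k$ and $\Omega$. Then $\log u_k$ is bounded in $W^{2,n/2}$ and precompact in $W^{1,n}$. In particular, for every $\epsilon_0>0$ the John-Nirenberg radius \eqref{JN} satisfies $\inf_{k,x}\rho(x,u_k,\epsilon_0)>0$.

2) If $\|E(g_k)\|_{L^p(M,g_k)}\leq\Lambda$ with $\frac n2<p<\infty$, then $u_k$ and $1/u_k$ are bounded in $W^{2,p}$.

3) If $\CE(g_k,M)+\|\nabla_{g_k}E(g_k)\|_{L^p(M,g_k)}\leq\Lambda$ with $\frac n3<p<\infty$, then $u_k$ and $1/u_k$ are bounded in $W^{3,p}$.
\end{thm}

\begin{proof}
Write $g_k=e^{2w_k}g=v_k^{-2}g$. In each case the energy is bounded.

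1) Suppose that $w_k$ is unbounded in $W^{2,n/2}$, and apply Lemma \ref{collapse}. For $c>0$, the part of a compact subset of $X$ where $\tilde v_k\geq c$ has $g_k$-volume $O(L_k^n)$, so its energy tends to $0$. As $v>0$ almost everywhere, we get $F=0$, which contradicts $\gamma(M,[g])>0$.

Thus $w_k$ is bounded in $W^{2,n/2}$, and $e^{\pm w_k}$ is bounded in every $L^t$ with $t<\infty$. It follows that $|E(g_k)|_g^{n/2}$ is uniformly integrable with respect to $dV_g$. So every limit of rescalings with $r_k\to0$ is a quadric. By Fatou's lemma it has $\nabla\log v\in L^n(\R^n)$, and so it is constant. Consequently, for each $\kappa$, the radii of the $\kappa$-rough balls are bounded below independently of $k$. By \eqref{hedberg},
$$
|\nabla w_k|^2\leq C\kappa\,\CM(|\nabla^2w_k|)+C_\kappa\qquad\text{on }M
$$
for all small $\kappa$. Hence $|\nabla w_k|^n$ is uniformly integrable. Together with Rellich's theorem, this proves 1).

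2) By H\"older's inequality, 1) applies, and $E(g_k)$ is bounded in $L^t(M,g)$ for a fixed $t\in(\frac n2,\min\{p,n\})$. By \eqref{E} and \eqref{korn0}, for every $K\geq1$,
$$
\|\nabla w_k\|_{W^{1,t}}\leq CK^2+C\|\nabla w_k\|_{L^n(\{|\nabla w_k|>K\})}\|\nabla w_k\|_{L^{\frac{nt}{n-t}}}.
$$
For large $K$ the last term can be absorbed. So $w_k$ is bounded in $W^{2,t}$, and hence in $L^\infty$. Then $\CD v_k$ is bounded in $L^p$, and $v_k$ is bounded in $W^{2,p}$. Since $v_k$ is bounded above and below, its powers are bounded in $W^{2,p}$ too.

3) Put $t=\min\{p,n\}$. Suppose again that $w_k$ is unbounded in $W^{2,n/2}$, and apply Lemma \ref{collapse}. The function $f_k=\tilde v_k^2|\tilde F_k|_{h_k}$ is the norm of $E$ in the metric $L_k^{-2}g_k$. By Kato's inequality,
$$
\int|\nabla f_k|_{h_k}^t\tilde v_k^{\,t-n}\,dV_{h_k}\leq CL_k^{3t-n}\to0.
$$
As $\tilde v_k$ is locally bounded in every $L^q$, we get $\nabla f_k\to0$ in $L^1_{loc}$, and we may assume that $f_k$ converges almost everywhere to a constant $c$. By Fatou's lemma, $c^{n/2}v^{-n}$ is integrable. But $v^{-n}$ is not integrable at an end, because Jensen's inequality bounds its integral from below on all small balls centered there. Hence $c=0$ and $F=0$, a contradiction.

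So $e^{\pm w_k}$ is bounded in every $L^q$. By H\"older's inequality, $|E(g_k)|_{g_k}$ is bounded in $W^{1,t'}(M,g)$ for some $t'\in(\frac n3,t)$. Since $\frac{nt'}{n-t'}>\frac n2$, 2) applies, and $w_k$ is bounded in $L^\infty$. Then $|E(g_k)|_{g_k}$ is bounded in $W^{1,p}$. If $p<n$, it follows that $E(g_k)$ is bounded in $L^{\frac{np}{n-p}}$, while $\nabla w_k$ is bounded in $L^n$. If $p\geq n$, both are bounded in every $L^q$, by 2). In either case
$$
|\nabla E(g_k)|\leq|\nabla_{g_k}E(g_k)|+C|\nabla w_k||E(g_k)|
$$
is bounded in $L^p$, and $\CD v_k$ is bounded in $W^{1,p}$. The identity
$$
\dv(\nabla^2v)^\circ=\frac{n-1}n\nabla\Delta v+\Ric(\nabla v)
$$
bounds $\Delta v_k$ in $W^{1,p}$. Hence $v_k$ and its powers are bounded in $W^{3,p}$.
\end{proof}

\begin{rem}
Part 2) fails for $p=\frac n2$, and part 3) fails for $p=\frac n3$, in every conformal class. Indeed, the last example in the proof of Theorem \ref{main} has bounded energy, and it satisfies $|\nabla_{g'}E(g')|_g\leq Cr^{-2}|y|^{-1}$ in $B_r(x_0)$. So $\int|\nabla_{g'}E(g')|_{g'}^{n/3}dV_{g'}$ is bounded as well.
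\end{rem}

Taking $n=4$ and $p=2$, we obtain \cite[Theorem 5.5]{LWZ} with the sectional curvature replaced by the trace-free Ricci tensor.

\begin{cor}
Let $(M,g)$ be a closed connected $4$-manifold, let $u_k\in W^{3,2}(M,g)$ be positive, and let $g_k=u_k^2g$ satisfy
$$
\vol(M,g_k)=1,\qquad\int_M\big(|\nabla_{g_k}E(g_k)|_{g_k}^2+|E(g_k)|_{g_k}^2\big)dV_{g_k}<\Lambda.
$$
Then, after M\"obius transformations if $(M,g)$ is conformal to $\Sp^4$, a subsequence of $u_k$ converges weakly in $W^{3,2}$ to a positive function.
\end{cor}

\begin{proof}
We may assume that $g_k$ is normalized. The integral above is continuous on positive functions in $W^{3,2}$, and \eqref{normal} is an open condition. So we can choose smooth normalized metrics which satisfy the same bound and whose conformal factors are within $1/k$ of $u_k$ in $W^{3,2}$. Theorem \ref{sub} applies to them.
\end{proof}

\begin{thebibliography}{99}

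\bibitem{ACT} C. L. Aldana, G. Carron, S. Tapie: $A_\infty$ weights and compactness of conformal metrics under $L^{n/2}$ curvature bounds. {\em Anal. PDE} {\bf 14} (2021), no. 7. arXiv:1810.05387.

\bibitem{Aubin} T. Aubin: \'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire. {\em J. Math. Pures Appl.} {\bf 55} (1976), 269-296.

\bibitem{BEG} T. N. Bailey, M. G. Eastwood, A. R. Gover: Thomas's structure bundle for conformal, projective and related structures. {\em Rocky Mountain J. Math.} {\bf 24} (1994), 1191-1217.

\bibitem{BC} V. Bour, G. Carron: Optimal integral pinching results. arXiv:1203.0384.

\bibitem{Brendle} S. Brendle: Geometric inequalities and the Alexandrov-Bakelman-Pucci technique. arXiv:2603.12025.

\bibitem{CM} J. S. Case, D. Mengesha: The sharp $L^2$-Michael-Simon inequality. arXiv:2610.12309.

\bibitem{CY} S.-Y. A. Chang, P. Yang: Isospectral conformal metrics on 3-manifolds. {\em J. Amer. Math. Soc.} {\bf 3} (1990), 117-145.

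\bibitem{CL} B. Chen, Y. Li: Huber's theorem for manifolds with $L^{\frac n2}$ integrable Ricci curvatures. arXiv:2111.07120.

\bibitem{Dong} C. Dong: Convergence of manifolds under some $L^p$-integral curvature conditions. arXiv:1811.09994.

\bibitem{DL} C. Dong, Y. Li: Compactness of conformal metrics with integral bounds on Ricci curvature. {\em Pacific J. Math.} {\bf 316} (2022), 65-79.

\bibitem{DLX} C. Dong, Y. Li, K. Xu: $W^{1,p}$-metrics and conformal metrics with $L^{n/2}$-bounded scalar curvature. arXiv:1907.12464.

\bibitem{Gover} A. R. Gover: Almost Einstein and Poincar\'e-Einstein manifolds in Riemannian signature. {\em J. Geom. Phys.} {\bf 60} (2010), 182-204.

\bibitem{Gursky} M. Gursky: Compactness of conformal metrics with integral bounds on curvature. {\em Duke Math. J.} {\bf 72} (1993), 339-367.

\bibitem{Hedberg} L. I. Hedberg: On certain convolution inequalities. {\em Proc. Amer. Math. Soc.} {\bf 36} (1972), 505-510.

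\bibitem{LWZ} Y. Li, G. Wei, Z. Zhou: John-Nirenberg radius and collapsing in conformal geometry. arXiv:1708.02176.

\bibitem{LZ} Y. Li, Z. Zhou: Conformal metric sequences with integral-bounded scalar curvature. arXiv:1706.03919.

\bibitem{LV} P.-L. Lions, C. Villani: R\'egularit\'e optimale de racines carr\'ees. {\em C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 321} (1995), 1537-1541.

\bibitem{Resh} Yu. G. Reshetnyak: Estimates for certain differential operators with finite-dimensional kernel. {\em Siberian Math. J.} {\bf 11} (1970), 315-326.

\bibitem{XZ} Z.-F. Xu, Z.-N. Zhu: Sharp Sobolev inequalities on minimal immersions via optimal transport. arXiv:2610.13052.

\end{thebibliography}
\end{document}
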